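\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Om}{\Omega}
\newcommand{\cc}{\mathbb C}
\newcommand{\T}{\mathcal T}
\newcommand{\W}{\mathcal W}
\newcommand{\M}{\mathcal M}
\newcommand{\B}{\mathcal B}
\newcommand{\ep}{\epsilon}
\newcommand{\vs}{\varsigma}
\newcommand{\av}[1]{\langle #1\rangle}

\title[Below Krylov's exponent]{The degenerate complex Monge-Amp\`ere equation below Krylov's exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We prove $C^{1,1}$ regularity up to the boundary for the degenerate complex Monge-Amp\`ere equation when $f^{1/p}\in C^{1,1}$ for some $p>n-1$, or when $f^{1/(n-1)}\in C^{2,\alpha}$. Krylov's theorem is the case $p=n$, and the conclusion is known to fail for $p<n-1$. The argument also gives an analytic proof of Krylov's estimate for general complex Hessian equations.
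\end{abstract}
\maketitle

\section{Introduction}

Let $\Om\subset\cc^n$, $n\ge2$, be a bounded strictly pseudoconvex domain. By Bedford and Taylor \cite{BT}, for continuous $\varphi$ and $f\geq0$ the problem
\begin{equation}\label{MA}
\begin{cases}u\in PSH(\Om)\cap C(\overline\Om),\\
\det(u_{i\bar j})=f\ \text{in }\Om,\\
u=\varphi\ \text{on }\partial\Om\end{cases}
\end{equation}
has a unique solution. For smooth data and $f>0$ it is smooth \cite{CKNS}. If $f$ may vanish, $C^{1,1}$ is the most one can expect, and the basic result is the following.

\begin{theorem}[Krylov \cite{Kr90}]\label{krylov}
If $\partial\Om$ and $\varphi$ are of class $C^{3,1}$ and $f^{1/n}\in C^{1,1}(\overline\Om)$, then $u\in C^{1,1}(\overline\Om)$.
\end{theorem}

Krylov's proof is probabilistic. Dinew and Sroka \cite{DS} found an analytic one, based on the work of Ivochkina, Trudinger and Wang \cite{ITW} on real Hessian equations.

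The exponent $1/n$ comes from the concavity of $\det^{1/n}$. For the real Monge-Amp\`ere equation the right exponent is $1/(n-1)$, by Guan \cite{Gu}, Guan, Trudinger and Wang \cite{GTW}, and the examples of Wang \cite{Wa}. The analogous question for real $k$-Hessian equations was recently settled for $k=2$ by Lyu \cite{Ly2}. In the complex case Pli\'s \cite{Pl} showed that, for $p<n-1$, the assumption $f^{1/p}\in C^{1,1}$ does not give a $C^{1,1}$ solution even in a ball; see also \cite{DPZ}. On compact K\"ahler manifolds the exponent $1/(n-1)$ suffices to bound the Laplacian \cite{Bl,DPZ}. We know of no earlier $C^{1,1}$ estimate for \eqref{MA} in the range $n-1<p<n$. Our main result covers all of it.

\begin{theorem}\label{main}
Let $\partial\Om$ and $\varphi$ be of class $C^{3,1}$, and let $f\ge0$ in a neighborhood $U$ of $\overline\Om$. Assume that either
\begin{enumerate}
\item[(a)] $f^{1/p}\in C^{1,1}(U)$ for some $p>n-1$, or
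\item[(b)] $f^{1/(n-1)}\in C^{2,\alpha}(U)$ for some $\alpha\in(0,1]$.
\end{enumerate}
Then the solution of \eqref{MA} belongs to $C^{1,1}(\overline\Om)$. Its norm is bounded in terms of $\Om$, $U$, $\|\varphi\|_{C^{3,1}}$, $p$ or $\alpha$, and the norm in (a) or (b).
\end{theorem}

For example, in $\cc^2$ every density that is smooth and nonnegative near $\overline\Om$ has a $C^{1,1}$ solution. The neighborhood $U$ is needed for Glaeser-type inequalities such as $|\nabla g|^2\le Cg$. We do not decide whether (a) can be taken with $p=n-1$, but at that exponent we lose arbitrarily little.

\begin{corollary}\label{holder}
Let $\Om,\varphi,U$ be as above, $f\ge0$, and $f^{1/p}\in C^{1,1}(U)$ with $0<p\le n-1$. Then $u\in C^{\beta}(\overline\Om)$ for every non-integer $\beta\in(0,\frac{2p}{n-1})$. In particular, if $p=n-1$ then $u\in C^{1,\alpha}(\overline\Om)$ for all $\alpha<1$.
\end{corollary}

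Dinew and Sroka asked for an analytic proof of Theorem \ref{krylov} for general complex Hessian operators. They obtained one in balls and described an obstruction to their method in other domains. The proof of Theorem \ref{main} answers this question as well. The terminology is recalled in Section \ref{prel}.

\begin{theorem}\label{general}
Let $F$ be a complex Hessian operator with cone $\Gamma$, and let $\Om$ be a strictly $\Gamma$-pseudoconvex domain of class $C^{3,1}$. If $\varphi\in C^{3,1}(\partial\Om)$ and $0\le H\in C^{1,1}(\overline\Om)$, then the problem $F(u_{i\bar j})=H$, $u|_{\partial\Om}=\varphi$, has an admissible solution in $C^{1,1}(\overline\Om)$.
\end{theorem}

Zhou \cite{Zh} remarks that regularity of this kind can be extracted from Krylov's general theory \cite{Kr90,Kr95}, so what we claim in Theorem \ref{general} is the direct analytic proof.

The outline is that of \cite{Kr94,Kr95,ITW,DS}: a weak interior estimate, followed by semiconcavity of the normal derivative along the boundary. Two things are different.

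First, below Krylov's exponent the second derivatives of $f^{1/n}$ are unbounded. They can be absorbed only where the \emph{complex} Hessian of $u$ is large, and at a maximum of a \emph{real} second derivative it may be tiny. We therefore maximize a second difference quotient over both the point and the step, with a small reward for long steps. If the usual argument fails at the maximum, then $u$ is almost harmonic on a small analytic disc, and doubling the step gives a larger value. To detect this we use a variant of the Kiselman--Legendre transform \cite{Ki,De}.

Second, we obtain semiconcavity of the normal derivative only along the complex tangent directions. In the remaining direction we get a modulus $|y_n|^{1+\gamma}$, which turns out to be enough.

Sections \ref{prel} and \ref{init} contain notation and standard estimates. The new maximum principle is proved in Section \ref{mp}, the weak interior estimate in Section \ref{wint}, and both theorems in Section \ref{second}. Section \ref{last} contains the proof of the corollary and the questions left open.

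\section{Preliminaries}\label{prel}

\subsection{Notation}
We identify $\cc^n$ with $\mathbb R^{2n}$ and write $J$ for multiplication by $i$. The symbols $\nabla$, $D^2$ and $\xi\cdot\xi'$ refer to the real structure, and $v_\xi=\nabla v\cdot\xi$. For a vector field $X$ we put $Xv=\nabla v\cdot X$ and $X^2v=X(Xv)$. The inner unit normal of $\partial\Om$ is $\nu$. Positive constants $c,C$ depend only on the data unless stated otherwise.

\subsection{Complex Hessian operators}
Let $\Gamma\subset\mathbb R^n$ be an open convex symmetric cone that contains the positive orthant and lies in $\{\sum\lambda_i>0\}$. As in \cite{DS}, a \emph{complex Hessian operator} is a smooth symmetric function $F$ of the eigenvalues $\lambda\in\Gamma$ of a Hermitian matrix. It is positive, concave and homogeneous of degree one. Moreover $\partial F/\partial\lambda_i>0$, $F\to0$ at $\partial\Gamma$, and $F\to\infty$ as $\lambda_n\to\infty$. The main example is $F=\det^{1/n}$.

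A function $v$ is \emph{admissible} if the eigenvalues of $(v_{i\bar j})$ lie in $\overline\Gamma$; it is then subharmonic. The domain is \emph{strictly $\Gamma$-pseudoconvex} if $\Om=\{\psi>0\}$, where $\psi\in C^{3,1}$ near $\overline\Om$, $\nabla\psi\ne0$ on $\partial\Om$, and $-\psi-|z|^2/2$ is admissible. For $\det^{1/n}$ this is strict pseudoconvexity.

Let $u$ be a smooth solution of $F(u_{i\bar j})=H>0$. We write the linearized operator in real form, $Lv=\operatorname{tr}(aD^2v)$, where $a>0$ commutes with $J$. Put
\[
\T=\operatorname{tr}a,\qquad |\xi|_L^2=a\xi\cdot\xi,\qquad \W=\frac{\T}{\psi}+\frac{|\nabla\psi|_L^2}{\psi^2}.
\]
By concavity and homogeneity, $Lu=H$ and $Lv\ge F(v_{i\bar j})$ for admissible $v$. Hence $\T\ge c$ and $L\psi\le-\T$. When the origin is placed at a boundary point we use the barrier
\[
s=\psi+|z|^2/4,\qquad Ls\le-\T/2 .
\]

A \emph{similarity field} is a field $X(z)=\xi+P(z-z_0)$ with $P-rI$ skew-Hermitian for some $r\in\mathbb R$. Its holomorphic flow is denoted by $\Phi_\zeta$, $\zeta\in\cc$. For real $t$, unitary invariance gives
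\begin{equation}\label{flow}
L(u\circ\Phi_t)\ge e^{2rt}H\circ\Phi_t,
\end{equation}
with equality at $t=0$. In particular $L(Xu)=XH+2rH$.

\section{Initial adjustments}\label{init}

\subsection{Basic reductions}
We extend $\varphi$ to a neighborhood of $\overline\Om$ and mollify $\psi$, $\varphi$ and the relevant root of $f$ (or $H$). We shrink the domain slightly and add a small positive constant to that root. All norms stay bounded. For smooth data with positive right hand side there is an admissible solution $u\in C^\infty(\overline\Om)$, by \cite{CKNS} for $\det^{1/n}$ and by \cite{Li} in general. A uniform bound for $\|u\|_{C^2}$ then yields a $C^{1,1}$ solution in the limit, which for \eqref{MA} is the Bedford--Taylor solution.

So from now on everything is smooth, $H>0$, and constants may not depend on $\inf H$. We treat two cases together.
\begin{itemize}
\item[(G)] $F$ is arbitrary and $\|H\|_{C^2}\le C$. Here we put $\delta=\frac1{2n}$.
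\item[(MA)] $F=\det^{1/n}$ and $H=g^{1-1/n}$, where for some $\delta\in(0,\frac1{2n}]$
\begin{equation}\label{hyp}
g\le C,\qquad|\nabla g|^2\le Cg,\qquad D^2H\ge-Cg^{2\delta-1/n}.
\end{equation}
\end{itemize}
In both cases $|\nabla H|\le C$. We fix $\ep=\delta/(100n)$.

\begin{lemma}
Under the assumptions of Theorem \ref{main}, $g=f^{1/(n-1)}$ satisfies \eqref{hyp}.
\end{lemma}
\begin{proof}
A nonnegative $g_0\in C^{1,1}(U)$ satisfies $|\nabla g_0|^2\le Cg_0$ on $\overline\Om$. In case (a) take $g_0=f^{1/p}$. Then $|\nabla g|^2\le Cg$ and $D^2H\ge-Cg_0^{p/n-1}=-Cg^{1-(n-1)/p-1/n}$.

In case (b) we may assume that $g$ is small at the given point. Let $\delta\le\alpha/10$ and $\theta=g^{2\delta}$. Along any line, Taylor's formula gives
\[
0\le g+g't+\tfrac12g''t^2+Cg\theta\qquad\text{for }t^2\le2g/\theta .
\]
Taking $t=\pm\sqrt{g/\theta}$ we get $g''\ge-C\theta$. Taking $t^2=2g/(g''_++\theta)$ we get $g'^2\le2gg''_++Cg\theta$; compare \cite[Lemma 2.3]{Ly1}. Since $n\geq2$,
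\[
H''=\tfrac{n-1}ng^{-1/n}\Big(g''-\frac{g'^2}{ng}\Big)\ge-C\theta g^{-1/n}.\qedhere
\]
\end{proof}

\subsection{Basic estimates}
The maximum principle for $L$ gives $|u-\varphi|\le C\psi$. Applied to the first derivatives of $u$, it then gives $|\nabla u|\le C$.

\begin{lemma}\label{field}
Let $0\in\partial\Om$ and let $\xi$ be a unit tangent vector at $0$. There is a field $X=\xi+Pz$ with $P$ skew-Hermitian, $|P|\le C$ and $P\nu(0)=D_\xi\nu(0)$. It satisfies
\[
|X\psi|+|X(u-\varphi)|\le Cs\quad\text{on }\overline\Om .
\]
In particular, for small $t>0$,
\begin{equation}\label{mixed}
|u_\xi(t\nu)-u_\xi(0)|\le Ct .
\end{equation}
\end{lemma}
\begin{proof}
The matrix $P$ exists because $U(n)$ acts transitively on the unit sphere and $D_\xi\nu\perp\nu$. For $\xi'$ tangent at $0$, the symmetry of the second fundamental form gives
\[
D_{\xi'}(X\cdot\nu)=-\xi'\cdot P\nu+\xi\cdot D_{\xi'}\nu=0.
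\]
So $X\psi$ and $X(u-\varphi)$ are $O(|z|^2)$ on $\partial\Om$. This gives the bound for $X\psi$. The other bound follows from $|LX(u-\varphi)|\le C\T$ and the maximum principle.
\end{proof}

Unlike in \cite{DS}, nothing is required of the length of $X$ away from $0$. That requirement is the source of the obstruction found there.

By \eqref{mixed} and the boundary condition, the mixed and tangential second derivatives of $u$ are bounded on $\partial\Om$. Put
\[
M=1+\max_{\partial\Om}|u_{\nu\nu}|,\qquad \M=\max_{\overline\Om}|D^2u| .
\]
Then
\begin{equation}\label{bdry}
u_{\xi\xi}\le CM\psi_\xi^2+C|\xi|^2\quad\text{on }\partial\Om,\text{ for all }\xi\in\cc^n.
\end{equation}

\section{A maximum principle for second derivatives}\label{mp}

The next result replaces the inequality $L(X^2u)\ge-C$, which is not available in case (MA). For $z_0\in\Om$ and $0<\eta\le\frac12$ put
\[
d=\psi(z_0),\qquad q=\frac{|z-z_0|^2}{\eta^2d}+\frac{(\psi-d)^2}{\eta^2d^2},\qquad Q=\{z\in\Om:q\le1\}.
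\]

\begin{proposition}\label{key}
For all $C_0\geq1$ and $\eta$ there is $K_0$ with the following property. Let $X=\xi+P(z-z_0)$ be a similarity field without zeros in $Q$, with $|\xi|+|P|\le C_0$. Let $\vs>0$ and $K$ satisfy
\[
d+\psi_\xi(z_0)^2+\psi_{J\xi}(z_0)^2\le\vs^2\le C_0,\qquad K\ge K_0,\qquad\M\le C_0K.
\]
Let $b=\ell+b_1\in C^2(Q)$, where $\ell$ is affine and
\begin{equation}\label{slow}
|\nabla\ell|\le C_0,\qquad|Xb_1|+|(JX)b_1|\le C_0K\vs^3/d\quad\text{in }Q.
\end{equation}
Suppose that $X^2u\le b$ in $Q$, with equality at $z_0$. Then at some point of $Q$
\begin{equation}\label{concl}
Lb\ge N|V|_L^2-\eta K\big(\T+\vs^2d^{2\ep}\W\big).
\end{equation}
Here $N=0$ if $\vs<1$ and $N=C_0/K$ if $\vs\ge1$. The vector $V$ satisfies, for some probability measure $m$ on $Q$,
\begin{equation}\label{V}
\int(b-X^2u)\,dm\le\eta K,\qquad\Big|V-\int\nabla(Xu)\,dm\Big|\le\eta K .
\end{equation}
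\end{proposition}

\begin{proof}
In this proof constants may depend on $C_0$ and $\eta$. Since $Lq\le C\W$ in $Q$, we can fix $\eta_1>0$ so that $A:=\eta_1K\vs^2d^{2\ep}$ satisfies
\begin{equation}\label{A}
A(Lq+\W)\le\eta K\vs^2d^{2\ep}\W .
\end{equation}
With a small parameter $\kappa>0$, put
\[
l=d/\vs\le\sqrt d,\qquad h_0=\kappa d^{4\ep}l,\qquad\omega=(h/l)^{\delta/4}\quad(0\le h\le h_0).
\]
We write $o(1)$ for a quantity that becomes uniformly small when first $\kappa$ is taken small and then $K_0$ large. A quantity is \emph{negligible} if it is $o(1)A\omega$. Note that $\omega=o(1)$.

In $Q$ we have $|X\psi|+|(JX)\psi|\le C\vs$, and hence $|Xq|+|(JX)q|\le C/l$. So $\Phi_\zeta z\in Q$ whenever $q(z)\le\frac12$ and $|\zeta|\le20h_0$.

\medskip
{\bf Step 1. The test function.}
For $q(z)\le\frac12$ and $0<h\le h_0$ define
\begin{gather*}
w_h(z)=\frac{u(\Phi_hz)+u(\Phi_{-h}z)-2u(z)}{h^2}=\int_{-1}^1(1-|t|)\,X^2u(\Phi_{th}z)\,dt,\\
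D_h(z)=\frac{u(\Phi_{h/2}z)-u(z)}{h/2},\qquad\Xi_h=N(C_1+D_h)^2,
\end{gather*}
where $C_1=\sup_Q|Xu|$. At $h=0$ we put $w_0=X^2u$ and $D_0=Xu$.

In case (MA), let $S(z,\tau)$ be the mean of $u(\Phi_\zeta z)-u(z)$ over the disc $|\zeta|\le e^\tau$. It is convex and strictly increasing in $\tau$, and $0\le S\le C\M e^{2\tau}$. Define
\[
\Psi_h(z)=\min_{\tau\le\log10h}\Big[\frac{S(z,\tau)}{h^2}+A(\tau-\log10h)^2\Big].
\]
The minimizer is unique, interior, and smooth in $z$. Testing with $e^{2\tau}=100h^2\min(1,A/\M)$ gives $0\le\Psi_h\le CA\log^2(2+1/d)$. Put
\[
Z(z,h)=w_h+h^\delta\Psi_h+\Xi_h+A\omega-b-Aq,\qquad Z(z,0)=X^2u+\Xi_0-b-Aq.
\]
We record three facts.
\begin{enumerate}
\item[(i)] The term $h^\delta\Psi_h$ is negligible, because $h^\delta\le\omega^4d^{\delta/2}$.
\item[(ii)] For $|\zeta|\le10h$, $(b+Aq)(\Phi_\zeta z)$ is a real affine function of $\zeta$ plus a negligible term. Indeed, by \eqref{slow} the error is at most $CAd^{-2\ep}h/l$, and $d^{-2\ep}(h/l)^{1/2}\le\kappa^{1/2}$.
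\item[(iii)] $\Xi_h(z)$ is Lipschitz in $(z,h)$ with constant $C$, since $N\M\le C$. It vanishes unless $\vs\ge1$. Hence its total oscillation is $o(1)A$, and changes of size $Ch$ in its arguments have a negligible effect.
\end{enumerate}

Let $(z,h)$ be a maximum point of $Z$. In case (G) we maximize with $h=0$ only. By (i)--(iii),
\[
0\le Z(z,h)-Z(z_0,0)\le o(1)A-Aq(z)-\int_{-1}^1(1-|t|)(b-X^2u)(\Phi_{th}z)\,dt .
\]
Thus $q(z)=o(1)$, so $z$ is an interior point. Also \eqref{V} holds for $V=\nabla D_h(z)$, with $m$ the image of the uniform measure under $t\mapsto\Phi_{th}z$, $0\le t\le\frac12$.

In case (G), \eqref{flow} gives $Lw_0\ge-C$ and $L\Xi_0\ge2N|V|_L^2-C$. Then $LZ\le0$ and \eqref{A} yield \eqref{concl}.

From now on we are in case (MA), and we assume that \eqref{concl} fails at $z$. We have $h>0$, because $u$ is smooth and $\omega$ has infinite slope at $h=0$.

\medskip
{\bf Step 2. The operator $L$ at the maximum.}
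All quantities are now evaluated at $z$. Put
\[
G=g+h^2,\qquad E=H/G,\qquad E'=\min\{E,\,G^{\delta-1/n}\}.
\]
Then $Eg^{1/n}\le1$ and $E'g^{1/n}\le G^\delta$. Since $\sqrt g$ is Lipschitz, there is $c_1>0$ such that $g(\Phi_\zeta z)$ is comparable to $g(z)$ for $|\zeta|\le10h$, provided $h^2\le c_1g$. We call the step $h$ \emph{short} if $h^2\le c_1g$ and \emph{long} otherwise.

Let $k(t)=e^{2rt}H(\Phi_tz)$. By \eqref{flow}, $h^2Lw_h\ge k(h)+k(-h)-2k(0)$. By \eqref{hyp}, $k''\ge-Ck^{-e}$ with $e=\frac{1-2n\delta}{n-1}$. For a short step this gives $Lw_h\ge-CE'$.

For a long step we have $Lw_h\ge-2H/h^2\ge-CE$. Moreover, with $k_0=h^{2/(1+e)}$, the function $\max(k,k_0)$ is semiconvex with constant $Ck_0^{-e}$. Hence $Lw_h\ge-Ch^{-2e/(1+e)}$. As $\frac e{1+e}\le\frac1n-\delta$, we again get $Lw_h\ge-CE'$.

Next, $LD_h\ge-C\min(1,H/h)\ge-CE'$ by \eqref{flow}, so $L\Xi_h\ge2N|V|_L^2-CE'$. Now $LZ\le0$, \eqref{A} and the failure of \eqref{concl} imply
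\begin{equation}\label{bad}
A\W+h^\delta L\Psi_h\le CE' .
\end{equation}

To compute $L\Psi_h$, let $\tau(y)$ be the minimizer at the point $y$, and put $R=e^{\tau(z)}<10h$. Choose a complex affine function $\Lambda$ with $\Lambda(z)=0$ and $\nabla\Re\Lambda=\nabla\tau(z)$. Replacing $\tau(y)$ by $\tau(z)+\Re\Lambda(y)$ changes $\Psi_h(y)$ by $O(|y-z|^4)$. Write $\av{\cdot}$ for the mean over $|\zeta|\le R$. Then
\[
S\big(y,\tau(z)+\Re\Lambda(y)\big)=\av{u(T_\zeta y)}-u(y),\qquad T_\zeta y:=\Phi_{\zeta e^{\Lambda(y)}}y .
\]
The maps $T_\zeta$ are holomorphic. Put $\chi=d\Lambda(X(z))\in\cc$. At $z$ we have $dT_\zeta=d\Phi_\zeta\,(I+\zeta X\otimes d\Lambda)$, so
\[
\det dT_\zeta=e^{\zeta\operatorname{tr}P}(1+\chi\zeta),\qquad dT_\zeta(X)=(1+\chi\zeta)X(\Phi_\zeta z).
\]
Let $\mu_i(\zeta)\geq0$ be the eigenvalues of the complex Hessian of $u\circ T_\zeta$ with respect to that of $u$, and let $\bar\mu$ be their arithmetic mean. Let $\lambda(\zeta)=\Delta_\zeta[u(\Phi_\zeta z)]$ and $\hat\lambda=\lambda(0)/A>0$. Then
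\begin{gather}
\textstyle\prod_i\mu_i=|e^{\zeta\operatorname{tr}P}(1+\chi\zeta)|^2\big(H(\Phi_\zeta z)/H\big)^n,\label{prod}\\
\min_i\mu_i\le|1+\chi\zeta|^2\lambda(\zeta)/\lambda(0)\le\max_i\mu_i.\label{minmax}
\end{gather}
Since $L=\frac Hnu^{i\bar j}\partial_i\partial_{\bar j}$, we have $L(u\circ T_\zeta)=H\bar\mu$. By Cauchy--Schwarz, $L(\Re\Lambda)^2\ge cH|\chi|^2/\lambda(0)$. Therefore
\begin{equation}\label{LPsi}
L\Psi_h\ge\frac H{h^2}\Big(\av{\bar\mu-1}+c\,\frac{h^2|\chi|^2}{\hat\lambda}\Big).
\end{equation}
For a short step, \eqref{hyp} gives $\Delta_\zeta\log H(\Phi_\zeta z)\ge-C/g$. Since $\log|1+\chi\zeta|$ is subharmonic, \eqref{prod} yields
\begin{equation}\label{logs}
\textstyle\av{\sum_i\log\mu_i}\ge-Ch^2/g .
\end{equation}
Use $\mu-1\ge\log\mu$ for short steps and $\bar\mu\ge0$ for long ones. In both cases $L\Psi_h\ge-CE$, and \eqref{bad} gives
\begin{equation}\label{bad2}
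A\W\le C(E'+h^\delta E)\le CG^{-1/n}(G^\delta+h^\delta).
\end{equation}

\medskip
{\bf Step 3. The step and the complex Hessian are small.}
Consider the Hermitian form $|v|^2/\psi+(\psi_v^2+\psi_{Jv}^2)/\psi^2$ in the variable $v$. Its trace against $a$ is at most $2\W$. Its determinant is at least $cd^{-n-1}$, since $\psi+|\nabla\psi|^2\ge c$. Its value on $X$ is at most $C/l^2$. So the largest eigenvalue of $(u_{i\bar j})$ with respect to this form is at least $c\lambda(0)l^2$.

Apply the arithmetic-geometric mean inequality to the reciprocals of these eigenvalues, first to all of them and then omitting the largest eigenvalue. We obtain
\[
\W\ge cd^{-1-1/n},\qquad\W\ge c\big(\lambda(0)\,l^2d^{-n-1}/H\big)^{1/(n-1)}.
\]
Since $A\ge\eta_1Kd^{1+2\ep}$ and $Al^2=\eta_1Kd^{2+2\ep}$, for $\eta_1K\geq1$ this gives
\begin{equation}\label{gain}
A\W\ge cK\vs^2d^{2\ep-1-1/n},\qquad A\W\ge cd^{4\ep}\hat\lambda^{1/(n-1)}g^{-1/n}.
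\end{equation}

The first bound and \eqref{bad2} give $G\le Cd^{1/2}/K$. They also show that $h<h_0/2$. Otherwise
\[
cK\vs^2d^{2\ep-1-1/n}\le Ch^{\delta-2/n}\le C_\kappa d^{\delta/2-4\ep}\,l^{-2/n}\le C_\kappa d^{\delta/2-4\ep}\vs^2d^{-1-1/n},
\]
which is impossible for large $K$.

The second bound in \eqref{gain}, together with \eqref{bad2}, gives
\begin{equation}\label{lam}
\hat\lambda\le Cd^{-4n\ep}(E'+h^\delta E)g^{1/n}\le Cd^{-4n\ep}(G^\delta+h^\delta)=o(1).
\end{equation}
Here we used that $(E'+h^\delta E)g^{1/n}$ is bounded, that $4n\ep=\delta/25$, and that $h\le C\kappa\sqrt d$.

\medskip
{\bf Step 4. The function $\lambda$ is almost constant.}
We claim that
\begin{equation}\label{osc}
\av{|\lambda-\lambda(0)|}\le CAd^{-4n\ep}h^{\delta/2}.
\end{equation}

Suppose the step is long. By \eqref{bad} and \eqref{LPsi},
\[
\av{\bar\mu}+c\,h^2|\chi|^2/\hat\lambda\le\Upsilon:=1+Ch^{-\delta}E'/E .
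\]
By \eqref{lam} and $E'\le E$,
\[
\hat\lambda\Upsilon\le Cd^{-4n\ep}(h^\delta E+h^{-\delta}E')g^{1/n}\le Cd^{-4n\ep}h^\delta .
\]
Hence $h|\chi|=o(1)$. By \eqref{minmax}, $\av\lambda+\lambda(0)\le CA\hat\lambda\Upsilon$, which implies \eqref{osc}.

Suppose the step is short. Then $g^\delta h^2/g\le Ch^{2\delta}$, and \eqref{bad}, \eqref{LPsi}, \eqref{logs} give
\[
\textstyle\av{\sum_i(\mu_i-1-\log\mu_i)}+c\,h^2|\chi|^2/\hat\lambda\le\Upsilon:=C(h^2/g+h^\delta)\le C .
\]
By \eqref{lam}, again $\hat\lambda\Upsilon\le Cd^{-4n\ep}h^\delta$. Thus $\av{|\mu_i-1|}\le C\sqrt\Upsilon$ and $h|\chi|\le C(\hat\lambda\Upsilon)^{1/2}=o(1)$. Since $\hat\lambda\le1$, \eqref{minmax} yields $\av{|\lambda-\lambda(0)|}\le CA(\hat\lambda\Upsilon)^{1/2}$. This proves \eqref{osc}.

In particular $\av\lambda=o(1)A$. The minimality of $\tau(z)$ gives
\[
2A\log\frac{10h}R=\frac{\partial_\tau S}{h^2}=\frac{\av{|\zeta|^2\lambda}}{2h^2}=o(1)A,
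\]
so $R\ge9h$.

\medskip
{\bf Step 5. Doubling the step.}
Let $\theta$ denote the right hand side of \eqref{osc}. Since $|\lambda-\lambda(0)|\le C\M$, the Green potential of $\lambda-\lambda(0)$ in the disc $|\zeta|<R$ is at most $Ch^2\theta\log(2+\M/\theta)$ in modulus. As $h^2\le Cd$, we have
\[
\theta\log(2+\M/\theta)\le CAd^{-4n\ep}h^{\delta/2}\log(2/h)\le CA\omega\,h^{\delta/8}d^{-4n\ep},
\]
which is negligible because $4n\ep<\delta/16$.

So $u(\Phi_\zeta z)$ is the sum of $\lambda(0)|\zeta|^2/4$, a harmonic function, and $h^2$ times a negligible term. Hence $w_h(\Phi_\zeta z)$ is harmonic up to a negligible term for $|\zeta|\le8h$. By (i)--(iii) the same is true of $Z(z,h)-Z(\Phi_\zeta z,h)$. This function is nonnegative and vanishes at $\zeta=0$, so by Harnack's inequality it is negligible at $\zeta=\pm h$.

Using (i)--(iii) once more, we find that
\[
w_{2h}(z)=\tfrac14\big[w_h(\Phi_hz)+2w_h(z)+w_h(\Phi_{-h}z)\big]
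\]
differs from $w_h(z)$ by a negligible amount. Since $2h<h_0$,
\[
Z(z,2h)\ge Z(z,h)+\big(2^{\delta/4}-1-o(1)\big)A\omega>Z(z,h).
\]
This contradicts the choice of $(z,h)$.
\end{proof}

\section{Weak interior estimate}\label{wint}

The barrier below is Krylov's \cite{Kr94}, in essentially the form used in \cite{ITW,DS}. The term $N|V|_L^2$ in \eqref{concl} takes the place of their auxiliary variable.

\begin{proposition}\label{weak}
There are $\alpha\in(0,1)$ and $C$ such that, for every $\beta\in(0,1)$ and all $\xi$,
\[
u_{\xi\xi}\le CM\Big(\frac{\beta}{\psi+\beta}\Big)^{\alpha}\psi_\xi^2+(CM\beta^\alpha+C_\beta)|\xi|^2\quad\text{on }\overline\Om .
\]
In particular $\M\le CM$.
\end{proposition}
\begin{proof}
Put $\varrho=\psi+\beta$. For a small $\vartheta\in(0,1)$, to be chosen depending on $\beta$, let
\[
\B_0(z,\xi)=\varrho^{-\alpha}\psi_\xi^2+\alpha^{-1}\varrho^{1-\alpha}|\xi|^2,\qquad\B=\B_0+\vartheta\psi^{2\ep}|\xi|^2 .
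\]
Let $\Theta$ be the maximum of $u_{\xi\xi}/\B$ over $\overline\Om\times\{|\xi|=1\}$, attained at $(z_0,\xi)$. It suffices to show that $\Theta\le CM\beta^\alpha+C_\beta$. If $z_0\in\partial\Om$, this follows from \eqref{bdry}. So let $z_0\in\Om$ and suppose that $\Theta$ is large. By subharmonicity $\M\le C_\beta\Theta$.

\medskip
{\bf Step 1. Computation for $\B_0$.}
At $z_0$ put $t=\psi_\xi$, $r=\alpha t/\varrho$ and $v=r\nabla\psi+\xi$. Let $X=\xi+r(z-z_0)$. In this step the coefficients $a$ may be frozen at any point of $\Om$; we still have $L\psi(z_0)\le-\T$.

At $z_0$ we have $\nabla(X\psi)=D^2\psi\,\xi+r\nabla\psi$ and $L(X\psi)=2rL\psi+O(\T)$. Hence
\begin{align*}
\varrho^\alpha L\big[\varrho^{-\alpha}(X\psi)^2\big]&\le C\T+3rt\,L\psi+\tfrac{1-\alpha}\alpha r^2|\nabla\psi|_L^2,\\
\varrho^\alpha L\big[\alpha^{-1}\varrho^{1-\alpha}|X|^2\big]&\le-\tfrac{1-\alpha}\alpha\T+2rt\,\T+\tfrac{4(1-\alpha)}\alpha\,r\,a\nabla\psi\cdot\xi,
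\end{align*}
with $C$ independent of $\alpha$ and $\beta$. Note that $rt\ge0$ and $2r\,a\nabla\psi\cdot\xi\le|v|_L^2-r^2|\nabla\psi|_L^2$. We fix $\alpha$ with $\frac{1-\alpha}\alpha\ge C+1$ and add the two inequalities:
\begin{equation}\label{LB}
L[\B_0(\cdot,X)](z_0)\le-c\T+C_\beta|v_0|_L^2,
\end{equation}
where $v_0=\tfrac12\nabla_\xi\B_0(z_0,\xi)=\alpha^{-1}\varrho^{1-\alpha}v$.

\medskip
{\bf Step 2. Application of Proposition \ref{key}.}
We have $X^2u\le b:=\Theta\B(\cdot,X)+rXu$, with equality at $z_0$. Also $L\psi^{2\ep}\le-c\psi^{2\ep}\W$. For small $\eta$ the Cauchy--Schwarz inequality then gives
\[
L(\psi^{2\ep}|X|^2)\le-cd^{2\ep}\W+C_\beta\T\quad\text{in }Q.
\]
The second derivatives of $\B_0(\cdot,X)$ are Lipschitz with constant $C_\beta$. So for small $\vartheta,\eta$ and large $\Theta$, \eqref{LB} implies
\begin{equation}\label{Lb}
Lb\le\Theta\big(-c\T+C_\beta|v_0|_L^2-c\vartheta d^{2\ep}\W\big)\quad\text{in }Q.
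\end{equation}

Proposition \ref{key} applies with $K=\Theta$, $\ell=0$, a fixed constant $\vs\ge1$, and $C_0$ depending on $\beta$ but not on $\vartheta$ or $\eta$. We take $C_0$ at least twice the constant $C_\beta$ in \eqref{Lb}.

The quadratic form $\Theta\B-D^2u$ is nonnegative and has norm at most $C_\beta\Theta$. Therefore
\[
\big|D^2u\,X-\tfrac\Theta2\nabla_\xi\B(\cdot,X)\big|^2\le C_\beta\Theta\,(b-X^2u).
\]
Since $\nabla(Xu)=D^2u\,X+r\nabla u$, \eqref{V} gives $|V-\Theta v_0|\le C_\beta(\sqrt\eta+\vartheta)\Theta+C_\beta$. Thus \eqref{concl} yields, at some point of $Q$,
\[
Lb\ge\tfrac12C_0\Theta|v_0|_L^2-C'_\beta\,\Theta(\eta+\vartheta^2+\Theta^{-2})\T-C\eta\Theta d^{2\ep}\W .
\]
This contradicts \eqref{Lb} if we choose $\vartheta$ small, then $\eta$ small, and then $\Theta$ large. Hence $\Theta\le C_\beta$.
\end{proof}

\section{Second order estimate}\label{second}

In this section $r>0$ is a small radius. Constants denoted by $C$ do not depend on it.

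\subsection{Application of the maximum principle}

\begin{lemma}\label{ttn}
Let $\xi$ and $X$ be as in Lemma \ref{field}, and put $\sigma=|\psi_{J\xi}(0)|$. With $K=Cr^2M+C_r$ we have
\[
X^2u(t\nu)-X^2u(0)\le CK\big(t+\sigma^2t^{2\ep}\big),\qquad0<t\le r .
\]
\end{lemma}
\begin{proof}
Write $u-\varphi=\mu\psi$. On $\partial\Om$, the function $\mu$ and its tangential gradient are bounded, $|\mu_\nu|\le CM$, and
\[
X^2u=X^2\varphi+\mu X^2\psi+2\,X\mu\,X\psi .
\]
The functions $X^2\varphi$ and $X^2\psi$ are bounded in $C^2$. Moreover $X^2\psi(0)=0$ and $X\psi=O(|z|^2)$ on $\partial\Om$. So there is an affine function $\ell$, with bounded coefficients and $\ell(0)=X^2u(0)$, such that
\[
X^2u\le\ell+C|z|^2+CM|z|^4\quad\text{on }\partial\Om .
\]
Proposition \ref{weak} with $\beta^\alpha=r^4$, together with $|X\psi|\le Cs$, gives
\[
X^2u\le CM(|z|^4+r^4)+C_r\quad\text{in }\Om .
\]
Hence, with $K$ as in the statement, $X^2u\le\ell+Ks$ on $\partial\Om\cap B_{2r}$ and on $\Om\cap(\overline B_{2r}\setminus B_r)$.

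Let $\tilde\psi=\psi-c\psi^{1+\ep}$ with $c$ small. Then $\psi/2\le\tilde\psi\le\psi$ and $L\tilde\psi\le-c\psi^{1+\ep}\W$. Put
\[
b=\ell+K\big(s+\tilde\psi^{\,\ep}s^{1-\ep}+\sigma^2\psi^{2\ep}\big).
\]
The function $x^\ep y^{1-\ep}$ is concave and increasing in each variable. So $L(\tilde\psi^{\,\ep}s^{1-\ep})\le\ep(s/\tilde\psi)^{1-\ep}L\tilde\psi$, and therefore
\begin{equation}\label{strict}
Lb\le-cK\big(\T+(s+\sigma^2)\psi^{2\ep}\W\big).
\end{equation}

Suppose that $X^2u-b$ has a positive maximum on $\overline\Om\cap\overline B_{2r}$. It is attained at some $z_0\in\Om\cap B_r$. We apply Proposition \ref{key} to $b$ plus this maximum, with $\vs^2=C(s(z_0)+\sigma^2)$, and check its assumptions.

For $\eta$ small in terms of $r$ we have $Q\subset B_{2r}$, and $s$ is comparable to $s(z_0)$ in $Q$. The derivatives of $\psi$, $\tilde\psi$ and $s$ along $X$ and $JX$ are $O(\vs)$ in $Q$, which gives \eqref{slow}. Finally $\M\le CM\le C_0K$ with $C_0=C/r^2$, and $K\ge K_0$ if $C_r$ is large.

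For small $\eta$, \eqref{concl} contradicts \eqref{strict}. So $X^2u\le b$ in $\Om\cap B_{2r}$, and the lemma follows by evaluating at $t\nu$.
\end{proof}

\subsection{Boundary estimate}
Fix a boundary point and choose unitary coordinates centered at it, with $\nu(0)=\partial_{x_n}$ and $z_n=x_n+iy_n$. Define $\gamma$ by $1+\gamma=1/(1-\ep)$. We may assume that $K\le\M$, and we put $K'=\sqrt{K\M}$. Indeed, otherwise $M\le1+Cr^2M+C_r$, and for small $r$ there is nothing left to prove.

\begin{lemma}\label{taylor}
There is a linear function $\ell(z',y_n)$ with bounded coefficients such that
\[
u_{x_n}\le u_{x_n}(0)+\ell+CK'\big(|z|^2+|y_n|^{1+\gamma}\big)\quad\text{on }\partial\Om .
\]
\end{lemma}
\begin{proof}
Outside $B_r$ this follows from the gradient bound, after enlarging $C_r$. Inside $B_r$ the boundary is a graph over $(z',y_n)$. Fix such a vector, of length $R\le r$, and let $x(\tau)$, $0\le\tau\le1$, be the boundary curve lying over $\tau(z',y_n)$. Then
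\[
|x'|\le CR,\qquad|x''|\le CR^2,\qquad|\psi_{Jx'}|\le C\Sigma,\quad\text{where }\Sigma=|y_n|+R^2 .
\]
For $0<t\le r$ put $x_t=x+t\nu(x)$ and $p_t=(u\circ x_t-u\circ x)/t$.

Fix $\tau$. Let $X$ be the field of Lemma \ref{field} for the point $x(\tau)$ and the vector $x'(\tau)$, rescaled accordingly. Since $P\nu=D_{x'}\nu$, at this $\tau$ we have $x_t'=X(x_t)$. Hence
\[
(u\circ x_t)''=X^2u(x_t)+\nabla u(x_t)\cdot\big(x''-Px'+O(tR^2)\big).
\]
The vector $x''-Px'$ has length $O(R^2)$. It is tangent to $\partial\Om$, because $x''\cdot\nu=-x'\cdot D_{x'}\nu=Px'\cdot\nu$. So \eqref{mixed} and Lemma \ref{ttn} give
\[
p_t''\le CK\big(R^2+\Sigma^2t^{2\ep-1}\big).
\]

Let $p=u_\nu\circ x$, so that $|p-p_t|\le\M t$. For $0<\tau\le\frac12$ choose $t=(K/\M)^{1/2}(\tau\Sigma)^{1+\gamma}\le r$. Then
\[
p(2\tau)-2p(\tau)+p(0)\le CK'\big(\tau^2R^2+(\tau\Sigma)^{1+\gamma}\big).
\]
Take $\tau=2^{-j}$, multiply by $2^{j-1}$ and sum over $j\ge1$. The left hand sides telescope, and we get
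\[
p(1)-p(0)-p'(0)\le CK'\big(R^2+|y_n|^{1+\gamma}\big).
\]
Here $p'(0)$ is linear in $(z',y_n)$, with bounded coefficients by \eqref{mixed}. Finally, on $\partial\Om$ the function $u_{x_n}$ equals $(1+O(R^2))u_\nu$ plus the $x_n$-component of the tangential gradient of $\varphi$. The latter is bounded in $C^2$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{general}]
Consider the barrier
\[
v=(y_n^2+s^2)^{(1+\gamma)/2}+C_1\big(C_2s-s^{1+\gamma}\big).
\]
Since $a$ commutes with $J$, and $\nabla s=|\nabla\psi(0)|\,\partial_{x_n}+O(|z|)$, we have
\[
|\nabla y_n|_L^2=|\nabla x_n|_L^2\le C|\nabla s|_L^2+Cs\T .
\]
Therefore
\begin{align*}
L(y_n^2+s^2)^{(1+\gamma)/2}&\le Cs^{\gamma-1}|\nabla s|_L^2+C\T,\\
L(-s^{1+\gamma})&\le-\gamma s^{\gamma-1}|\nabla s|_L^2+C\T .
\end{align*}
Choosing first $C_1$ and then $C_2$ large, we get
\[
Lv\le-\T,\qquad v\ge|z|^2+|y_n|^{1+\gamma},\qquad v(t\nu)\le Ct .
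\]
As $|Lu_{x_n}|\le C\T$, Lemma \ref{taylor} and the maximum principle give $u_{x_n}\le u_{x_n}(0)+\ell+CK'v$ in $\Om$. Hence $u_{\nu\nu}(0)\le CK'$. Subharmonicity gives $u_{\nu\nu}(0)\ge-C$.

The boundary point was arbitrary and $\M\le CM$, so
\[
M^2\le CK\M\le C(r^2M+C_r)M .
\]
Fixing $r$ small we conclude that $M\le C$, and then $\M\le C$. By the reductions of Section \ref{init}, both theorems follow.
\end{proof}

\section{The borderline exponent and other Hessian equations}\label{last}

\begin{proof}[Proof of Corollary \ref{holder}]
Choose $p'>n-1$ with $\beta<2p/p'$. Write $f=g_0^p$, and for $0<t\le1$ let $u_t$ solve \eqref{MA} with density $(g_0+t)^p$. The comparison principle gives $|u-u_t|\le Ct^{p/n}$.

On a fixed neighborhood of $\overline\Om$ we have $|\nabla g_0|^2\le Cg_0$, and hence $\|(g_0+t)^{p/p'}\|_{C^{1,1}}\le Ct^{p/p'-1}$. Applying Theorem \ref{main} with exponent $p'$ to $t^{(p'-p)/n}u_t$, we get $\|u_t\|_{C^{1,1}}\le Ct^{(p-p')/n}$. By interpolation,
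\[
\|u_t-u_{t/2}\|_{C^\beta}\le Ct^{(2p-\beta p')/(2n)},
\]
which is summable over $t=2^{-j}$.
\end{proof}

Two questions remain open. The first is whether $f^{1/(n-1)}\in C^{1,1}$ alone gives $u\in C^{1,1}(\overline\Om)$. This corresponds to $\delta=0$ in \eqref{hyp}. In that case \eqref{osc} no longer decays with $h$, and a bounded reward cannot pay for infinitely many doublings of the step.

The second is whether, for the complex $k$-Hessian equation with $2\le k<n$, it is enough that $f^{1/p}\in C^{1,1}$ for some $p>k-1$. Theorem \ref{general} covers $p=k$. Our proof for smaller $p$ composes $u$ with the maps $T_\zeta$ of Section \ref{mp}. These are holomorphic but not unitary, so they need not preserve admissibility when $k<n$.

\end{document}
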